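\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Acal{\mathcal{A}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Qcal{\mathcal{Q}}
\newcommand\Igot{\mathfrak{I}}
\newcommand\Fgot{\mathfrak{F}}
\newcommand\ii{\mathfrak{i}}
\newcommand\Flux{\mathrm{Flux}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\begin{center}
{\bf\Large Complete minimal surfaces of finite total curvature with prescribed symmetries: Existence and approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}

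{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Let a finite group act by conformal and anticonformal maps on a finitely punctured compact Riemann surface $M$, and by isometries on $\R^n$ $(n\ge 3)$. We prove that there is an equivariant complete conformal minimal immersion $M\to\R^n$ of finite total curvature if and only if there is an equivariant smooth immersion. This follows from an approximation theorem with jet interpolation and control of the flux. The existence and approximation results also hold for infinite groups, with the total curvature measured in the quotient.

\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm}
Minimal surface, finite total curvature, symmetry group, equivariant immersion, Runge approximation.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm}
53A10, 53C42, 30F50, 32E30.
}

\section{Introduction}\label{sec:intro}

Complete minimal surfaces of finite total curvature in $\R^n$ $(n\ge3)$ are described by algebraic data. By theorems of Huber \cite{Hu} and Chern and Osserman \cite{CO}, an orientable one is parameterized by a compact Riemann surface with finitely many punctures, and its Weierstrass data are meromorphic at the punctures. Many of the basic examples were found by imposing symmetries, which reduce the period problem to a few equations. This applies to the surfaces of Jorge and Meeks \cite{JM}, Hoffman and Meeks \cite{HM}, and Xu \cite{Xu}, and to many periodic surfaces with finite total curvature in the quotient \cite{Ka,MR}. In these constructions the group action is chosen to suit the equations, and the conformal structure is often one of the unknowns.

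Approximation theory allows one to fix the conformal structure in advance (see \cite{AFL21}). Alarc\'on and L\'opez \cite{AL22} proved Runge and Mittag-Leffler theorems for complete orientable minimal surfaces of finite total curvature, and Alarc\'on and L\'arusson \cite{ALa} gave a second approach through algebraic Oka theory. Recently, Alarc\'on and L\'opez \cite{AL26} settled the non-orientable case. From the point of view of symmetries, their theorem concerns a group of order two that acts freely and anticonformally on the surface and trivially on $\R^n$.

General symmetry groups were brought into this theory by Forstneri\v c \cite{Fo}. For a finite group acting holomorphically on an open Riemann surface and orthogonally on $\R^n$, he found a necessary and sufficient condition for the existence of an equivariant conformal minimal immersion. He also treated infinite discrete groups. The equivariant theory has since been continued by Alarc\'on and Forstneri\v c \cite{AF26} in connection with the Calabi--Yau and Sullivan problems. The method of \cite{Fo} can produce complete ends of finite total curvature at an invariant discrete subset of an {\em open} Riemann surface. The ends of that open surface are not controlled, so the following problem was left open.

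\smallskip
{\em Given a finite group acting on a finitely punctured compact Riemann surface $M$ and on $\R^n$, when is there an equivariant complete conformal minimal immersion $M\to\R^n$ of finite total curvature?}
\smallskip

We solve this problem, allowing also anticonformal symmetries and infinite groups. Let $\Gamma$ be a properly discontinuous group of conformal and anticonformal automorphisms of a connected Riemann surface $M$, and let $\Gamma^+$ be the subgroup of holomorphic ones. We say that $\Gamma$ is of {\em finite type} if
\[
R:=M/\Gamma^+=\Sigma\setminus E
\]
for a compact Riemann surface $\Sigma$ and a finite set $E\ne\varnothing$, and the set $B$ of branch values of the projection $\pi:M\to R$ is finite. The groups in the problem are of finite type. If $\Gamma\neq\Gamma^+$, the anticonformal elements induce an antiholomorphic involution $\Igot$ of $\Sigma$, and we denote by $Z$ its fixed point set in $R$. If $\Gamma=\Gamma^+$, we set $Z=\varnothing$, and all conditions involving $\Igot$ are void. The points of $M$ with nontrivial stabilizer are those of $\pi^{-1}(B\cup Z)$.

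Let $\rho$ be any homomorphism from $\Gamma$ to the isometry group of $\R^n$, and let $L_\gamma\in O(n)$ be the linear part of $\rho(\gamma)$. A map $X$ into $\R^n$ is {\em equivariant} if $X\circ\gamma=\rho(\gamma)\circ X$ for all $\gamma\in\Gamma$. An equivariant minimal immersion has {\em finite total curvature modulo $\Gamma$} if its curvature is integrable on the quotient. For finite $\Gamma$ this is the usual notion.

A compact subset of $R$ is {\em Runge} if every component of its complement in $\Sigma$ meets $E$. We call $K=\pi^{-1}(K_0)$ {\em admissible} if $K_0\subset R$ is a nonempty, $\Igot$-invariant, smoothly bounded, Runge compact domain, not necessarily connected, such that
\begin{itemize}
\item $B\subset\mathring K_0$, and
\item every component of $Z\setminus K_0$ is an open arc running from $bK_0$ to a point of $E$.
\end{itemize}
We refer to these arcs as {\em tails}. Our main result is the following.

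\begin{theorem}\label{th:main}
Let $\Gamma$ be of finite type, let $\rho$ be as above with $n\ge3$, and let $K\subset M$ be admissible. Let $E',\Lambda\subset\mathring K$ be disjoint finite unions of $\Gamma$-orbits, possibly empty. Assume that $X$ is an equivariant conformal minimal immersion, defined off $E'$ on an invariant neighborhood of $K$, that $X$ is nonflat on every component of $K$, and that $\partial X$ has a pole at each point of $E'$. Given $\epsilon>0$ and $r\in\mathbb N$, there is an equivariant conformal minimal immersion $Y:M\setminus E'\to\R^n$ with these properties.
\begin{enumerate}[\rm (i)]
\item $Y$ is complete and has finite total curvature modulo $\Gamma$.
\item The difference $Y-X$ is harmonic across $E'$, and $\sup_K|Y-X|<\epsilon$.
\item The $r$-jet of $Y-X$ is zero on $E'\cup\Lambda$.
\item $Y$ and $X$ have the same flux on closed curves in $K\setminus E'$.
\end{enumerate}
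If $\Gamma$ is finite, then $\Flux_Y$ can be any homomorphism $\Fgot:H_1(M\setminus E',\Z)\to\R^n$ that agrees with $\Flux_X$ on closed curves in $K\setminus E'$ and satisfies $\Fgot\circ\gamma_*=\pm L_\gamma\circ\Fgot$ for all $\gamma\in\Gamma$, with the plus sign exactly for $\gamma\in\Gamma^+$.
\end{theorem}

Admissible sets exhaust $M$, so every nonflat equivariant conformal minimal immersion of $M$ is a limit of complete ones with finite total curvature modulo $\Gamma$. For nonflat $X$, the main theorem of \cite{AL26} is a special case. Some restriction on $Z\setminus K_0$ is needed: if $\rho(\sigma)$ fixes only a line, then an equivariant immersion is monotone along each fixed curve of $\sigma$, so it cannot be prescribed freely on two separate pieces of that curve.

Theorem \ref{th:main} leads to the following answer to the problem.

\begin{theorem}\label{th:exist}
Let $\Gamma$ be of finite type and $n\ge3$. The following are equivalent.
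\begin{enumerate}[\rm (a)]
\item There is a nonflat equivariant complete conformal minimal immersion $M\to\R^n$ of finite total curvature modulo $\Gamma$.
\item There is an equivariant smooth immersion $M\to\R^n$.
\item There is an equivariant smooth immersion of an invariant neighborhood of $\pi^{-1}(B\cup Z)$ into $\R^n$.
\end{enumerate}
If $Z=\varnothing$, in particular if $\Gamma$ acts holomorphically, they are also equivalent to:
\begin{enumerate}[\rm (a)]
\item[\rm (d)] Whenever the stabilizer of $p\in M$ has order $m\ge2$ and its generator $\gamma$ rotates $T_pM$ by $2\pi/m$, the map $L_\gamma$ rotates some $2$-plane of $\R^n$ by $2\pi/m$.
\end{enumerate}
\end{theorem}

Condition (d) is the one in \cite{Fo}. Thus completeness and finite total curvature impose no further obstruction, and for free actions there is no obstruction at all. To our knowledge, this is new even for finite groups of rotations of $\R^3$. As an example, (d) holds for the action of $PSL_2(\mathbb F_7)$ on $\R^6$ that comes from its permutation action on seven points. Hence the Klein quartic with any one orbit removed is a complete minimal surface of finite total curvature in $\R^6$ on which all $168$ automorphisms are induced by rigid motions. We record three more consequences.

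\begin{corollary}\label{co:apps}
Let $n\ge3$.
\begin{enumerate}[\rm (a)]
\item For every finite group $G\subset O(n)$ there is a complete minimal immersion $Y:M\to\R^n$ of finite total curvature whose symmetry group is exactly $G$. Here a symmetry is an isometry $A$ of $\R^n$ such that $A\circ Y=Y\circ\varphi$ for a diffeomorphism $\varphi$ of $M$.
\item Let $M_0$ be a closed conformal surface, orientable or not, with a nonempty finite set removed. Every continuous map from $M_0$ to a complete flat $n$-manifold is homotopic to a complete conformal minimal immersion of finite total curvature.
\item Let $M_0$ be a compact bordered Riemann surface with a nonempty finite set of interior points removed. Assign an affine hyperplane of $\R^n$ to each boundary curve. There is a complete conformal minimal immersion $M_0\to\R^n$ of finite total curvature that meets each hyperplane orthogonally along the corresponding curve.
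\end{enumerate}
\end{corollary}

Our proof is built on the scheme of \cite{AL26}. There, the Weierstrass data are first approximated by symmetric algebraic null data without zeros, using divisors of even order to extract square roots. The periods are then corrected by a spray that is quadratic in one invariant scalar function and creates no zeros, however large that function becomes near the ends. Both steps use the coordinates $z_1\pm\ii z_2$ on the null quadric, and a general group preserves no such coordinates.

We replace them with an equivariant meromorphic frame, which exists by theorems of Tsen and Witt. The spray of \cite{AL26} is replaced with one formed from Eichler transvections \cite{Ei}. The approximation of null data (Lemma \ref{lem:core}) is proved by factoring the data into transvections and approximating the scalar coefficients. This device is classical in strong approximation (see \cite{CT} for that subject over complex curves), and unipotent flows also underlie the flexibility \cite{AFKKZ} used in \cite{ALa}. Benoist and Wittenberg \cite{BW} have proved related approximation theorems for sections of proper fibrations over real curves; here we must also avoid the vertex of the null cone. Section \ref{sec:proof} solves the period problem. The linear term of the spray corrects the small periods inside $K$, and the quadratic term corrects the large ones outside $K$. Theorem \ref{th:exist} and Corollary \ref{co:apps} are proved in Section \ref{sec:exist}.

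\section{Preliminaries and notation}\label{sec:prelim}

We keep the notation of the introduction and write $\ii=\sqrt{-1}$. On $\C^n$ we use the bilinear form $\la z,w\ra=\sum z_jw_j$ and the Hermitian norm $|z|$. A vector, map, or $1$-form $v$ is {\em null} if $\la v,v\ra=0$.

A $\C^n$-valued meromorphic map or $1$-form on a connected surface is {\em full} if its components are linearly independent over $\C$. It is {\em nonflat} if its values do not lie in a single complex line through the origin. Both properties pass to every arc, and they are preserved under multiplication by a nonzero meromorphic function. On a disconnected set we require them on each component.

We measure $1$-forms with a fixed $\Gamma$-invariant Riemannian metric on $M$. The preimage of a compact subset of $R$ is covered by the translates of one compact set. Therefore, uniform estimates for equivariant objects on such a preimage reduce to estimates on a compact set.

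\subsection{Invariant functions}
Functions on $R$ are identified with their pullbacks to $M$. Put $f^*=\overline{f\circ\Igot}$ and call $f$ {\em invariant} if $f^*=f$. A subset of $\Sigma$ is invariant if $\Igot$ preserves it. Let $\Bbbk$ be the field of invariant meromorphic functions on $\Sigma$, and let $\Acal\subset\Bbbk$ be the ring of those with no poles in $R$.

We use two classical results on a Runge compact set $S\subset R$. Every continuous function on $S$ that is holomorphic on $\mathring S$ is a uniform limit of holomorphic functions on $R$ (Bishop \cite{Bi}). Every function holomorphic near $S$ is a uniform limit on $S$ of meromorphic functions on $\Sigma$ with poles only in $E$ (Behnke and Stein \cite{BS}, Royden \cite[Theorem 10]{Ro}).

\begin{lemma}\label{lem:scalar}
Let $S\subset R$ be an invariant Runge compact set, $P\subset\mathring S$ an invariant finite set, and $m\in\mathbb N$. Let $f$ be invariant, continuous on $S\setminus P$, and meromorphic on $\mathring S$. There are $f_j\in\Bbbk$, with poles only in $P\cup E$, such that $f_j-f$ vanishes to order at least $m$ on $P$ and tends to zero uniformly on $S$.
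\end{lemma}

\begin{proof}
We first ignore invariance. By the Riemann--Roch theorem, finite initial parts of the Laurent expansions at $P$ can be prescribed for a meromorphic function on $\Sigma$ with poles in $P\cup E$. After subtracting such a function, we may assume that $f$ vanishes to order $m$ on $P$. Now approximate $f$ using the two results above. The Taylor coefficients of order less than $m$ of the approximants at $P$ tend to zero. They can therefore be removed by subtracting small linear combinations of finitely many fixed functions. Finally, replace $f_j$ with $(f_j+f_j^*)/2$.
\end{proof}

By the maximum principle, $f_j-f$ still tends to zero uniformly near $P$ after multiplication by a fixed function with poles of order at most $m$ on $P$.

\subsection{Equivariant maps and $1$-forms}
A map $v$ into $\C^n$, or a $\C^n$-valued $1$-form $v$, on an invariant subset of $M$ is {\em equivariant} if
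\[
\gamma^*v=L_\gamma v\quad(\gamma\in\Gamma^+),\qquad
\gamma^*v=L_\gamma\bar v\quad(\gamma\in\Gamma\setminus\Gamma^+).
\]
The norm of an equivariant map descends to $R$. An equivariant meromorphic map $v:M\to\C^n$ is called {\em rational} if, for some $m$, we have $|v|=O(|z|^{-m})$ in a local coordinate $z$ centered at each point of $E$. Such maps form a $\Bbbk$-vector space $V$, on which $\la\cdot,\cdot\ra$ is a $\Bbbk$-valued bilinear form. Fix the differential $\theta$ of a nonconstant element of $\Bbbk$. The {\em rational $1$-forms} are the forms $v\theta$ with $v\in V$.

The stabilizer of a point of $M$ acts, in a suitable local coordinate, as a finite subgroup of $O(2)$. An anticonformal element $\sigma\in\Gamma$ with a fixed point is therefore an involution, and we call it a {\em reflection}. The fixed curves of the reflections make up $\pi^{-1}(Z)$. Let $F_\sigma^\pm\subset\R^n$ be the $(\pm1)$-eigenspaces of $L_\sigma$, and set
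\[
H_\sigma=\{v\in\C^n: L_\sigma\bar v=v\}=F_\sigma^+\oplus\ii F_\sigma^-.
\]
This is a real form of $\C^n$. Along a curve $c$ fixed by $\sigma$, equivariant maps take values in $H_\sigma$, and so does $\Phi(\dot c)$ for every equivariant $1$-form $\Phi$. The form $\la\cdot,\cdot\ra$ is real on $H_\sigma$. It is indefinite on all these spaces exactly when
\begin{equation}\label{eq:R}
L_\sigma\neq\pm\mathrm{Id}\quad\text{for every reflection $\sigma\in\Gamma$.}
\end{equation}

We need the following two theorems on a nondegenerate quadratic form over $\Bbbk$ in at least three variables. If $\Gamma=\Gamma^+$, the form has a nontrivial zero (Tsen \cite{Ts}). If $\Gamma\ne\Gamma^+$, it has a nontrivial zero provided that it is indefinite at all but finitely many fixed points of $\Igot$ (Witt \cite[Satz 22]{Wi}). The latter includes the case where $\Igot$ has no fixed points.

\begin{lemma}\label{lem:V}
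The space $V$ has dimension $n$ over $\Bbbk$, and any basis of it is a holomorphic frame of $\C^n$ outside finitely many orbits. If \eqref{eq:R} holds, then $V$ contains a nonzero null vector.
\end{lemma}

\begin{proof}
The $\Gamma^+$-equivariant maps are the sections of a flat unitary bundle of rank $n$ over $R\setminus B$. Let $z$ be a coordinate centered at a point of $B\cup E$. Choose a unitary basis $y_1,\dots,y_n$ of eigenvectors of the local monodromy, with eigenvalues $e^{2\pi\ii\alpha_j}$, $0\le\alpha_j<1$. Declaring the sections $z^{\alpha_j}y_j$ to be a frame gives the usual extension of the bundle to $\Sigma$. Since
\[
\Big|\sum_jf_jz^{\alpha_j}y_j\Big|^2=\sum_j|f_j|^2|z|^{2\alpha_j},
\]
its meromorphic sections are exactly the $\Gamma^+$-equivariant meromorphic maps with the required growth. As for every holomorphic vector bundle on $\Sigma$, they form a space of dimension $n$ over the meromorphic functions, and a basis is a frame off a finite set.

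If $\sigma\in\Gamma\setminus\Gamma^+$, then $v^*=L_\sigma^{-1}\overline{v\circ\sigma}$ defines an involution of this space, with $(fv)^*=f^*v^*$ and fixed set $V$. Each $v$ is a complex linear combination of the fixed vectors $v+v^*$ and $\ii(v-v^*)$. Hence there is a basis consisting of fixed vectors, and it is a $\Bbbk$-basis of $V$.

It follows that $\la\cdot,\cdot\ra$ is nondegenerate on $V$. Over all but finitely many points of $Z$, a basis of $V$ evaluates to a real basis of the corresponding $H_\sigma$. Its Gram matrix is then indefinite by \eqref{eq:R}, and the theorems of Tsen and Witt apply.
\end{proof}

Any element of $V$ becomes holomorphic on $M$ after multiplication by a suitable nonzero element of $\Acal$.

\subsection{Equivariant minimal surfaces in $\R^n$}
A map $X$ into $\R^n$ is a conformal minimal immersion exactly when $\Phi=2\partial X$ is a holomorphic null $1$-form without zeros (see \cite{AFL21}). In that case $dX=\Re\Phi$, the induced metric is $\frac12|\Phi|^2$, and $\Flux_X(c)=\Im\int_c\Phi$. The immersion is nonflat if and only if $\Phi$ is. If $X$ is equivariant, so is $\Phi$.

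\begin{lemma}\label{lem:ftc}
Let $E'\subset M$ be a finite union of orbits, and let $Y:M\setminus E'\to\R^n$ be an equivariant conformal minimal immersion. Assume that $\Psi=2\partial Y$ is rational, has a pole at each point of $E'$, and satisfies $|\Psi/dz|\ge1/|z|$ near each point of $E$. Then $Y$ is complete and has finite total curvature modulo $\Gamma$.
\end{lemma}

\begin{proof}
A path of finite length projects into a compact subset of $R\setminus\pi(E')$. Since $\Gamma$ acts by isometries, the closed balls of some fixed radius centered over this compact set are compact. Hence the path converges, and $Y$ is complete.

Near a point of $E$ or $E'$, the curvature measure is minus the Riesz measure of the subharmonic function $\log|\Psi/dz|$. For large $m$, the function $\log|\Psi/dz|+m\log|z|$ is bounded above, so it extends subharmonically across $z=0$. Its Riesz mass near $0$ is therefore finite. The rest of the quotient is compact.
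\end{proof}

\section{Approximation of equivariant null $1$-forms by rational ones without zeros}\label{sec:core}

Throughout this section we assume \eqref{eq:R}. For $e,w\in V$ with $\la e,e\ra=\la e,w\ra=0$, define
\[
N_{e,w}\,v=\la v,e\ra w-\la v,w\ra e.
\]
The operator $N=N_{e,w}$ is skew-symmetric and satisfies
\begin{equation}\label{eq:N2}
N^2v=-\la w,w\ra\la v,e\ra e,\qquad N^3=0.
\end{equation}
Thus the {\em transvection}
\[
\exp(tN)=\mathrm{Id}+tN+\tfrac12t^2N^2
\]
lies in $SO(n,\C)$ wherever $t$, $e$, and $w$ are finite. At such points it sends nonzero null vectors to nonzero null vectors. If $t$ is an invariant function, it preserves equivariance. We first find a transvection in general position with respect to given data.

\begin{lemma}\label{lem:N}
Let $\Phi$ be a nonflat equivariant meromorphic null $1$-form on an invariant open set $U$ with finitely many components modulo $\Gamma$. There are $e,w\in V$, holomorphic on $M$, such that:
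\begin{enumerate}[\rm (a)]
\item $\la e,e\ra=\la e,w\ra=0$, $\la w,w\ra\not\equiv0$, and $e$ is full.
\item On every component of $U$, we have $\la\Phi,e\ra\not\equiv0$ and $N_{e,w}\Phi$ is full.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:V}, there is a basis of $V$ that contains a null vector $e_0$. Call $p\in M$ {\em ordinary} if its stabilizer is trivial and this basis is a holomorphic frame at $p$. At finitely many ordinary points in distinct orbits, functions in $\Bbbk$ can be given arbitrary values. (When $\Igot$ is present, use $f+f^*$, where $f$ has the desired values and vanishes at the $\Igot$-images of the points.) Hence the same is true for elements of $V$.

At each of these points $p$, choose a null vector $a_p$ with $\la a_p,e_0(p)\ra\ne0$ and a vector $b_p\in a_p^\perp$. Take $v,v'\in V$ with $v(p)=a_p$ and $v'(p)=b_p$, and set
\[
e=v-\frac{\la v,v\ra}{2\la v,e_0\ra}\,e_0,\qquad
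w=v'-\frac{\la v',e\ra}{\la e_0,e\ra}\,e_0.
\]
Then $\la e,e\ra=\la e,w\ra=0$, $e(p)=a_p$, and $w(p)=b_p$. It remains to choose the points and the values. Using $n$ points we can make the $a_p$ span $\C^n$, with $\la b_p,b_p\ra\ne0$. This gives (a).

Now fix a component of $U$ and a vector $c\in\C^n\setminus\{0\}$. Since $\Phi$ is nonflat, the component contains an ordinary point $p$, in a new orbit, at which $u=(\Phi/\theta)(p)$ is finite and independent of $c$. Choose $a_p$ as above, outside the span of $u$ and $c$, and with $\la a_p,u\ra\neq0$. This is possible because the null cone is irreducible and spans $\C^n$. The map
\[
a_p^\perp\ni b\longmapsto\la u,a_p\ra b-\la u,b\ra a_p
\]
has image $\{a_p,u\}^\perp$. As $c$ is not in the span of $a_p$ and $u$, we can choose $b_p$ whose image is not orthogonal to $c$. We repeat this $n$ times, each time with $c$ orthogonal to the images already obtained. The resulting values of $N_{e,w}\Phi/\theta$ span $\C^n$. Doing this for one component in each orbit of components gives (b).

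Finally, multiply $e$ and $w$ by nonzero elements of $\Acal$ to remove their poles. This preserves (a) and (b).
\end{proof}

The next lemma is the main step in the proof of Theorem \ref{th:main}.

\begin{lemma}\label{lem:core}
Let $K$, $E'$, $\Lambda$, and $r$ be as in Theorem \ref{th:main}. Let $\Phi$ be a nonflat equivariant meromorphic null $1$-form near $K$, with no zeros and with poles exactly on $E'$. For every $\eta>0$ there is a rational null $1$-form $\hat\Phi$ such that:
\begin{enumerate}[\rm (a)]
\item $\hat\Phi$ is holomorphic and nowhere zero on $M\setminus E'$.
\item $\hat\Phi-\Phi$ is holomorphic on $K$, vanishes to order at least $r$ on $E'\cup\Lambda$, and satisfies $\sup_K|\hat\Phi-\Phi|<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:N}, there is a null vector $e_2\in V$ such that the invariant meromorphic function $f=\la\Phi/\theta,e_2\ra$ does not vanish identically on any component of $K_0$. Choose a null $e_1\in V$ with $\la e_1,e_2\ra=1$, and an orthogonal basis $w_3,\dots,w_n$ of $\{e_1,e_2\}^\perp$. Then
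\begin{equation}\label{eq:coord}
\Phi=\Big(fe_1+f_2e_2+\sum_{j=3}^nf_jw_j\Big)\theta,
\end{equation}
with invariant coefficients that are meromorphic near $K_0$.

By the order of a nonzero rational $1$-form at $x\in R\setminus B$ we mean the least order of its components at a point of $\pi^{-1}(x)$. It does not depend on that point, it is the same at $x$ and $\Igot(x)$, and it is zero for all but finitely many $x$.

\begin{claim}\label{cl:square}
There are $\lambda\in\Bbbk$ and an invariant meromorphic function $s$ near $K_0$ such that $f=\lambda s^2$ and $\lambda e_1\theta$ has even order at every point of $R\setminus K_0$.
\end{claim}

\begin{proof}
Apply Lemma \ref{lem:scalar} to $f$ on a small Runge neighborhood of $K_0$, interpolating to high order at its zeros and poles. This gives $\lambda_0\in\Bbbk$ such that $f/\lambda_0$ is holomorphic and close to $1$ near $K_0$. The principal square root of $f/\lambda_0$ is invariant. Let $D\subset R\setminus K_0$ be the invariant finite set where $\lambda_0e_1\theta$ has odd order.

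Let $x\in D$. Since $K_0$ is Runge, there is an embedded arc $\ell\subset\Sigma\setminus K_0$ from $x$ to a point of $E$. Cut two copies of $\Sigma$ along $\ell$ and glue them crosswise. The resulting compact Riemann surface carries a nonzero meromorphic function $y$ that is odd under the exchange of sheets. Then $h=y^2$ is meromorphic on $\Sigma$, and $x$ is the only point of $R$ where it has odd order. Restricting $y$ to the first sheet gives a meromorphic square root of $h$ near $K_0$. We now define $h_x\in\Bbbk$.
\begin{itemize}
\item If $\Gamma=\Gamma^+$, put $h_x=h$.
\item If $\Gamma\ne\Gamma^+$ and $x\notin Z$, put $h_x=hh^*$. Near $K_0$ it has the invariant square root $yy^*$.
\item If $x\in Z$, take for $\ell$ the part of the tail through $x$ that leads to $E$. Then $\Igot$ fixes $\ell$ pointwise and lifts to an antiholomorphic involution of the double cover that preserves each sheet. Replace $y$ with a nonzero one of $y+y^*$ and $\ii(y-y^*)$, and put $h_x=y^2$.
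\end{itemize}
In all cases $h_x$ is the square of an invariant meromorphic function near $K_0$, and its points of odd order in $R$ form the $\Igot$-orbit of $x$. Take $\lambda=\lambda_0\prod h_x$, with one factor for each $\Igot$-orbit in $D$.
\end{proof}

Set $\omega=\lambda e_1\theta$, and let $T\subset R\setminus K_0$ be the invariant finite set where $\omega$ has nonzero order. These orders are even. We can therefore define $s$ also near $T$, as an invariant meromorphic function such that $s^2\omega$ is holomorphic and nowhere zero there. (At a point of $Z$, use a power of a coordinate $z$ with $z^*=z$.) Over a neighborhood of $T$, set $\Phi=s^2\omega$. Now \eqref{eq:coord} and $f=\lambda s^2$ hold near all of $K_0\cup T$.

We next obtain $\Phi$ from $\omega$ by transvections. Put $\kappa=\la w_3,w_3\ra\ne0$ and
\[
\nu(x,y)=x^2e_1+xy\,w_3-\tfrac{\kappa}{2}y^2e_2,\qquad
N_-=N_{e_2,w_3},\qquad N_+=-\tfrac2\kappa N_{e_1,w_3}.
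\]
Direct computation gives $N_-\nu=x\,\partial_y\nu$ and $N_+\nu=y\,\partial_x\nu$. Hence
\[
\exp(tN_-)\nu(x,y)=\nu(x,y+tx),\qquad \exp(tN_+)\nu(x,y)=\nu(x+ty,y).
\]
Following the path $(1,0)\mapsto(1,1)\mapsto(s,1)\mapsto(s,0)$, we find
\[
\exp(-s^{-1}N_-)\exp\big((s-1)N_+\big)\exp(N_-)\,\omega=s^2\omega=fe_1\theta.
\]
Now apply $\exp\big((f_j/f)N_{e_2,w_j}\big)$ for $j=3,\dots,n$. Each of these keeps the $e_1$-coordinate equal to $f$, adds $f_j$ to the $w_j$-coordinate, and leaves the other $w$-coordinates unchanged. The $e_2$-coordinate of a null vector with nonzero $e_1$-coordinate is determined by the remaining coordinates. The result is therefore $\Phi$. We have shown that
\begin{equation}\label{eq:factor}
\Phi=\exp(t_1N_1)\cdots\exp(t_{n+1}N_{n+1})\,\omega,
\end{equation}
where the $t_i$ are invariant meromorphic functions near $K_0\cup T$ and each $N_i$ is of the form $N_{e,w}$. After multiplying $N_i$ by a nonzero element of $\Acal$ and dividing $t_i$ by it, we may assume that $N_i$ is holomorphic on $M$.

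Let $P\subset K_0\cup T$ be an invariant finite set containing $T$, $\pi(E'\cup\Lambda)$, and the poles of $\omega$ and of the $t_i$ in $K_0$. Apply Lemma \ref{lem:scalar} to each $t_i$ on a small Runge neighborhood of $K_0\cup T$. We obtain $\hat t_i\in\Bbbk$, with poles only in $P\cup E$, such that $\delta_i=\hat t_i-t_i$ is small and vanishes to order at least $m$ on $P$. Define $\hat\Phi$ by \eqref{eq:factor} with $\hat t_i$ in place of $t_i$. It is a rational null $1$-form.

The right side of \eqref{eq:factor} is a polynomial in the $t_i$. Hence
\[
\hat\Phi-\Phi=\sum_{|\alpha|\ge1}\delta^\alpha\,\Omega_\alpha,
\]
a finite sum over multi-indices, where the meromorphic forms $\Omega_\alpha$ do not depend on the $\hat t_i$ and have poles only over $P$. First choose $m$ large, and then choose the $\delta_i$ small. Then (b) holds, and $\hat\Phi-\Phi$ also vanishes over $T$. Since $|\Phi|$ has a positive lower bound on $K$, we may assume that $\hat\Phi$ is holomorphic and nowhere zero on $(K\setminus E')\cup\pi^{-1}(T)$.

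At every other point of $M\setminus E'$, the form $\omega$ is finite and nonzero, and all the $\hat t_i$ and $N_i$ are finite. There $\hat\Phi$ is the image of $\omega$ under an element of $SO(n,\C)$. This proves (a).
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Set $\Phi=2\partial X$. We first check \eqref{eq:R}. Let $\sigma$ be a reflection and $p\notin E'$ one of its fixed points. If $p\notin K$, lift the tail through $\pi(p)$, starting at $p$ and moving towards $K_0$. By uniqueness of lifts, $\sigma$ fixes the lifted arc pointwise. So in all cases $\sigma$ fixes a point of $K\setminus E'$. There $L_\sigma\circ dX=dX\circ d\sigma$, and hence both $1$ and $-1$ are eigenvalues of $L_\sigma$. The results of Section \ref{sec:core} are thus available.

\medskip
\noindent{\bf Step 1: The arcs and the period maps.}
Let $O=\Sigma/\Igot$, or $O=\Sigma$ if $\Gamma=\Gamma^+$. This is a compact surface whose boundary is the image of the fixed set of $\Igot$. Let $K_1\subset O$ be the image of $K_0$, and call the image of $bK_0$ its {\em free boundary}. We refer to the images of the points of $E$ as {\em marked points}.

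Let $D$ be the closure of a component of $O\setminus K_1$. It contains a marked point because $K_0$ is Runge. Each component of $D\cap bO$ consists of two tails joined at a marked point. We cut $D$ along pairwise disjoint arcs that avoid $bO$ and the marked points and have their endpoints on the free boundary.
\begin{itemize}
\item Cut off a thin half-disc along each component of $D\cap bO$, and a disc around each remaining marked point, using one arc for each.
\item Cut what is left of $D$ into a single disc.
\item Erase one arc of the first kind, so that this last disc merges with a marked piece.
\end{itemize}
Do this for every $D$, and choose smooth lifts $a_1,\dots,a_l:[0,1]\to M$ of the resulting arcs. Let $S$ be the union of $K$ and all $\Gamma$-translates of the $a_j$, and put $S_0=\pi(S)$. Every component of $\Sigma\setminus S_0$ is a disc containing exactly one point of $E$. Thus $S_0$ is Runge and is a strong deformation retract of $R$. The deformation takes place away from $B\cup\pi(E')$, so it lifts, and
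\begin{equation}\label{eq:retract}
\text{$S\setminus E'$ is a strong deformation retract of $M\setminus E'$.}
\end{equation}

Next, triangulate $K_1$ so that $K_1\cap bO$ is a subcomplex and the edges lift to smooth arcs in $M$. We require the vertices to include the images of $B$, $E'$, $\Lambda$, and the endpoints of the $a_j$. In each component of $K_1$, collapse all the triangles, starting from an edge in the free boundary and following a spanning tree of the dual graph. What remains is a graph that contains all the vertices and $K_1\cap bO$. Let $C_0\subset K_0$ and $C\subset K$ be its preimages.

The open cells that were removed lie under points with trivial stabilizer, so the collapses lift. Hence $C$ is a strong deformation retract of $K$. Every point of $K_0\setminus C_0$ can be joined to $R\setminus K_0$ without meeting $C_0$, so $C_0$ is Runge. Choose lifts $c_1,\dots,c_k\subset C$ of the edges of the graph. Put $H_j=H_\sigma$ if $c_j$ is fixed by a reflection $\sigma$, and $H_j=\C^n$ otherwise. Let $H=\bigoplus_jH_j$.

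Suppose that $\Gamma$ is finite and $\Fgot$ is given. Choose a smooth closed $\R^n$-valued $1$-form $\beta$ on $M\setminus E'$ with periods $\Fgot$. Since $\beta-\Im\Phi$ is exact near $K\setminus E'$, we can subtract an exact form to get $\beta=\Im\Phi$ there. Averaging the forms $\pm L_\gamma^{-1}\gamma^*\beta$ preserves both properties and makes $\ii\beta$ equivariant. If no flux is prescribed, put $\beta=0$. Set
\[
b_j=X(a_j(1))-X(a_j(0))+\ii\int_{a_j}\beta.
\]
For an equivariant $1$-form $\Psi$ with $\Psi-\Phi$ holomorphic on $K$, define
\[
\Pcal(\Psi)=\Big(\int_{c_j}(\Psi-\Phi)\Big)_{j=1}^k\in H,\qquad
\Qcal(\Psi)=\Big(\int_{a_j}\Psi-b_j\Big)_{j=1}^l\in(\C^n)^l,
\]
the latter when $\Psi$ is defined along the arcs $a_j$. Given $\epsilon'>0$, we shall find a rational null $1$-form $\Psi$ with the following properties.
\begin{enumerate}[\rm ({P}1)]
\item $\Psi$ is holomorphic and nowhere zero on $M\setminus E'$, and $|\Psi/dz|\ge1/|z|$ near each point of $E$.
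\item $\Psi-\Phi$ is holomorphic on $K$, vanishes to order at least $r$ on $E'\cup\Lambda$, and $\sup_K|\Psi-\Phi|<\epsilon'$.
\item $\Pcal(\Psi)=0$ and $\Qcal(\Psi)=0$.
\end{enumerate}

\medskip
\noindent{\bf Step 2: The linear term of the spray.}
Apply Lemma \ref{lem:N} to $\Phi$ near $K$, and write $N=N_{e,w}$. Multiply $w$ by a nonzero element of $\Acal$ that vanishes to high order on $\pi(E'\cup\Lambda)$. Then $N\Phi$ and $N^2\Phi$ are holomorphic on $K$ and vanish to order at least $r$ on $E'\cup\Lambda$.

\begin{claim}\label{cl:linear}
There is an $\R$-linear map $H\ni\xi\mapsto t_\xi\in\Acal$ such that
$\big(\int_{c_j}t_\xi N\Phi\big)_{j=1}^k=\xi$.
\end{claim}

\begin{proof}
Consider the continuous $\R$-linear map $t\mapsto(\int_{c_j}tN\Phi)_j\in H$ on the invariant continuous functions on $C_0$. Such a function can be supported near the orbit of any interior point of an edge. Its values there can be arbitrary real numbers if the edge is fixed by a reflection, and arbitrary complex numbers otherwise.

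Since $N\Phi$ is full, the vectors $N\Phi(\dot c_j(s))$ span $\C^n$ over $\C$. If $c_j$ is fixed by a reflection, they lie in the real form $H_j$, and so they span it over $\R$. By concentrating $t$ near single points, we see that the image of our map is dense in $H$. By Lemma \ref{lem:scalar}, the image of $\Acal$ is dense as well. It is a linear subspace, so it equals $H$. Take a linear right inverse.
\end{proof}

The claim gives $\Pcal(\exp(t_\xi N)\Phi)=\xi+O(|\xi|^2)$. Fix $\delta>0$ so small that, for $|\xi|\le\delta$,
\[
|\Pcal(\exp(t_\xi N)\Phi)-\xi|<\delta/2,\qquad \sup_K|\exp(t_\xi N)\Phi-\Phi|<\epsilon'/2.
\]

\medskip
\noindent{\bf Step 3: A rational core.}
For $\hat\Phi$ as in Lemma \ref{lem:core} and $t\in\Acal$, we have
\[
\exp(tN)\hat\Phi-\Phi=\exp(tN)(\hat\Phi-\Phi)+tN\Phi+\tfrac12t^2N^2\Phi.
\]
This form is holomorphic on $K$ and vanishes to order at least $r$ on $E'\cup\Lambda$. It depends continuously on $t$ and $\hat\Phi-\Phi$ in the uniform norm on $K$. We can therefore fix $\eta>0$ and a form $\hat\Phi$ given by Lemma \ref{lem:core} such that
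\begin{equation}\label{eq:inner}
|\Pcal(\exp(tN)\hat\Phi)-\xi|<\delta,\qquad \sup_K|\exp(tN)\hat\Phi-\Phi|<\epsilon'
\end{equation}
whenever $|\xi|\le\delta$, $t\in\Acal$, and $\sup_{K_0}|t-t_\xi|<\eta$. We also take $\hat\Phi$ so close to $\Phi$ that $\la\hat\Phi,e\ra\not\equiv0$.

For every $t\in\Acal$, the form $\exp(tN)\hat\Phi$ is rational and null, and it is holomorphic and nowhere zero on $M\setminus E'$. It remains to choose the scalar function $t$.

\medskip
\noindent{\bf Step 4: The quadratic term of the spray.}
By \eqref{eq:N2}, the form
\[
\Theta=\tfrac12N^2\hat\Phi=-\tfrac12\la w,w\ra\la\hat\Phi,e\ra\,e
\]
is full. For any function $g$,
\begin{equation}\label{eq:expand}
\exp\big((t_\xi+g)N\big)\hat\Phi=\exp(t_\xi N)\hat\Phi+g\,(N\hat\Phi+2t_\xi\Theta)+g^2\Theta.
\end{equation}
We shall take $g$ concentrated on short subarcs of the $a_j$. Then the middle term has small integrals, while the integrals of the last term can be prescribed. Set
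\[
\varrho=1+\max_{|\xi|\le\delta}|\Qcal(\exp(t_\xi N)\hat\Phi)|,\qquad
\Delta=\{(\xi,\zeta)\in H\times(\C^n)^l:|\xi|\le\delta,\ |\zeta|\le\varrho\}.
\]

For each $j$, choose $s_{1,j},\dots,s_{n,j}\in(0,1)$ such that the vectors $\Theta(\dot a_j(s_{i,j}))$ form a basis of $\C^n$. For $\mu=(i,j,\tau)$ with $\tau\in\{1,\ii\}$, let $y_\mu$ be the vector $\tau\,\Theta(\dot a_j(s_{i,j}))$ placed in the $j$-th factor of $(\C^n)^l$. The $y_\mu$ form a real basis of this space.

Choose continuous functions $\chi_\mu\ge0$ on $[0,1]$, with $\int\chi_\mu^2=1$, supported in short intervals of $(0,1)$ close to $s_{i,j}$. For each fixed $j$ we take the supports pairwise disjoint. On $a_j$ put
\[
g_\mu(a_j(s))=\sqrt\tau\,\chi_\mu(s),\qquad g'_\mu(a_j(s))=\ii\sqrt\tau\,\chi_\mu(s).
\]
Extend these functions by invariance to the translates of $a_j$, and by zero to the rest of $S$. They define invariant continuous functions on $S_0$ that vanish on $K_0$. For $\zeta=\sum\zeta_\mu y_\mu$ with $\zeta_\mu\in\R$, set
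\begin{equation}\label{eq:gzeta}
g_\zeta=\sum_\mu\Big(\sqrt{\max\{\zeta_\mu,0\}}\;g_\mu+\sqrt{\max\{-\zeta_\mu,0\}}\;g'_\mu\Big).
\end{equation}
This depends continuously on $\zeta$, and $g_\zeta^2=\sum\zeta_\mu g_\mu^2$ on every $a_j$.

Let the supports shrink to the points $s_{i,j}$. Then $(\int_{a_j}g_\mu^2\Theta)_j\to y_\mu$, and $\int\chi_\mu\to0$ by the Cauchy--Schwarz inequality. So the last two terms of \eqref{eq:expand} contribute $\zeta+o(1)$ to $\Qcal$, uniformly on $\Delta$. We fix the supports so small that
\begin{equation}\label{eq:outer}
|\Qcal(\exp(tN)\hat\Phi)-\zeta|<\varrho
\end{equation}
for $t=t_\xi+g_\zeta$ and all $(\xi,\zeta)\in\Delta$.

\medskip
\noindent{\bf Step 5: The global spray and the ends.}
By Lemma \ref{lem:scalar}, we can approximate the finitely many functions $g_\mu$ and $g_\mu'$ uniformly on $S_0$ by elements of $\Acal$. Using these approximants in \eqref{eq:gzeta}, we get $\hat g_\zeta\in\Acal$. If the approximation is close enough, then for all $(\xi,\zeta)\in\Delta$ we have $\sup_{K_0}|\hat g_\zeta|<\eta/2$, and \eqref{eq:outer} holds for $t=t_\xi+\hat g_\zeta$.

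Choose $h\in\Acal$ with a pole at every point of $E$. (When $\Igot$ is present, take $h=h_0h_0^*$, where $h_0$ has polar set $E$.) For $m\in\mathbb N$ and $\varepsilon>0$, put
\[
t_{\xi,\zeta}=t_\xi+\hat g_\zeta+\varepsilon h^m,\qquad
\Psi_{\xi,\zeta}=\exp(t_{\xi,\zeta}N)\hat\Phi.
\]
Pairing with $w$ gives the following meromorphic $1$-form on $\Sigma$:
\begin{equation}\label{eq:pole}
\la\Psi_{\xi,\zeta},w\ra=\la\hat\Phi,w\ra+t_{\xi,\zeta}\,\la w,w\ra\la\hat\Phi,e\ra.
\end{equation}
Choose $m_0$ with $|w|=O(|z|^{-m_0})$ at each point of $E$. The functions $t_\xi+\hat g_\zeta$ lie in a fixed finite-dimensional subspace of $\Acal$, and $\la w,w\ra\la\hat\Phi,e\ra\not\equiv0$. Hence we can fix $m$ so large that \eqref{eq:pole} has a pole of order at least $m_0+2$ at each point of $E$, for all $\xi$, $\zeta$, and $\varepsilon>0$. Since $|\la v,w\ra|\le|v||w|$, every $\Psi_{\xi,\zeta}$ satisfies (P1).

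Now take $\varepsilon$ so small that \eqref{eq:inner} and \eqref{eq:outer} hold for $t=t_{\xi,\zeta}$ and all $(\xi,\zeta)\in\Delta$. Then every $\Psi_{\xi,\zeta}$ satisfies (P2), and the continuous map
\[
(\xi,\zeta)\longmapsto\big(\xi-\Pcal(\Psi_{\xi,\zeta}),\ \zeta-\Qcal(\Psi_{\xi,\zeta})\big)
\]
sends the compact convex set $\Delta$ into itself. By Brouwer's theorem it has a fixed point. The corresponding form $\Psi=\Psi_{\xi,\zeta}$ satisfies (P1), (P2), and (P3).

\medskip
\noindent{\bf Step 6: Integration.}
By (P3) and equivariance, $\Psi-\Phi$ has zero integral over every edge of $C$. Since $K$ deformation retracts onto $C$, we have $\Psi-\Phi=dU$ for a holomorphic map $U:K\to\C^n$ that vanishes at all vertices. Every point of $K$ is joined to a vertex by a path in $K$ of uniformly bounded length. Hence $\sup_K|U|<\epsilon$, provided that $\epsilon'$ was chosen small enough. The points of $E'\cup\Lambda$ are vertices, so (P2) shows that the $r$-jet of $U$ is zero there.

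Put $Y=X+\Re U$ on $K\setminus E'$. The map $U$ is equivariant, because its differential is and it vanishes on the invariant set of vertices. So $Y$ is equivariant. It agrees with $X$ at the endpoints of each translate $a$ of an arc $a_j$, and (P3) gives
\[
\Re\int_a\Psi=X(a(1))-X(a(0)).
\]
Thus $Y$ extends to a primitive of $\Re\Psi$ on $S\set016E'$\footnotemark. 
\end{document}
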